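\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bH}{{\bf H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Liouville integrability of the discrete bicycle transformation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
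\maketitle

\section{Introduction} \label{intro}

A bicycle can be idealized as a segment of constant length whose rear end always moves along the segment. A given rear track can be ridden in two directions, and the two resulting front tracks are said to be in the bicycle correspondence; see \cite{BLPT,Ta}. This paper is about the polygonal version of this correspondence. It was introduced in dimension three in \cite{Ho,PSW} and studied in all dimensions by Tabachnikov and Tsukerman \cite{TT}.

A quadrilateral $P_1P_2P_3P_4$ in $\R^n$ is a {\it Darboux butterfly} if $P_1\ne P_3$ and $P_4$ is the mirror image of $P_2$ in the perpendicular bisector of $P_1P_3$. Let $V$ be a closed $k$-gon with sides $e_i=V_{i+1}-V_i$ of lengths $a_i>0$, and let $\ell>0$ differ from all $a_i$. Choose $W_1$ at distance $\ell$ from $V_1$, and define $W_2,W_3,\dots$ by requiring that every $W_iV_iV_{i+1}W_{i+1}$ be a butterfly. The map $W_1\mapsto W_{k+1}$ is a M\"obius transformation of a sphere, the {\it monodromy}. We call it {\it hyperbolic} if its differential at some fixed point is a strict contraction. This attracting point then gives a closed polygon $W=\cT_\ell(V)$ with the same side lengths, the {\it discrete bicycle transformation} of $V$.

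Butterflies also define Adler's {\it recutting} $R_i$ \cite{Ad1,Ad2}. It replaces $V_i$ by the point $V_i'$ for which $V_{i-1}V_iV_{i+1}V_i'$ is a butterfly. This exchanges the lengths $a_{i-1}$ and $a_i$; if they are equal, $R_i$ is the identity.

It is proved in \cite{TT} that $\cT_\ell$ and $R_i$ preserve the conjugacy class of the monodromy for every value of its length parameter. Thus, viewing the monodromy as a matrix $M\in SO(n,1)$, one obtains the {\it monodromy integrals}: the traces of the powers of $M$ and, for odd $n$, the Pfaffian of $M-M^{-1}$. Liouville integrability is set in \cite{TT} as the eventual goal, and the dynamics is worked out there for plane triangles and quadrilaterals. We prove Liouville integrability for closed polygons in every dimension, with any number of vertices and any side lengths.

Fix $a=(a_1,\dots,a_k)$, with each $a_i$ less than the sum of the others. Let $\cP_a$ be the space of non-collinear closed $k$-gons with these side lengths, modulo translations. It is an analytic manifold of dimension $k(n-1)-n$, and it carries the closed 2-form
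\begin{equation} \label{omega}
\omega(x,y)=\sum_i (x_i\cdot y_{i+1}-x_{i+1}\cdot y_i)=\sum_i (x_i+x_{i+1})\cdot(y_{i+1}-y_i),
\end{equation}
where $x_i$ and $y_i$ are velocities of the vertices.

\begin{theorem} \label{basic}
The maps $\cT_\ell$ and $R_i$ preserve $\omega$. Each monodromy integral $H$ has a polynomial vector field $X$ on $\cP_a$ with $i_X\omega=dH$. These fields commute, preserve all monodromy integrals, and are invariant under $\cT_\ell$ and $R_i$.
\end{theorem}

The main question is whether there are enough integrals. Both maps preserve the affine span of a polygon, so we lose nothing by assuming $2\le n\le k-1$. We also assume $(n,k)\ne(2,4)$, since plane quadrilaterals are settled in \cite{TT}.

Regard the area bivector $A=\sum V_i\wedge V_{i+1}$ as a skew-symmetric matrix, and call $V$ {\it non-degenerate} if $A$ has $n$ distinct complex eigenvalues. We shall see that such polygons are dense in $\cP_a$. Their sides span at least a hyperplane, so $SO(n)$ acts on them freely. The quotient $\cM_a$ is a manifold of dimension
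$$
N=k(n-1)-\frac{n(n+1)}{2}.
$$
Put $\kappa=0$ if $n$ and $k$ are both even, and $\kappa=1$ otherwise. Set
$$
m=\left\lfloor \frac n2\right\rfloor,\qquad g=\frac{N-m+\kappa}{2}.
$$

\begin{theorem} \label{tori}
For every $a$, there is an open dense subset $\cU_a\subset\cM_a$ of full measure, a union of level sets of the monodromy integrals, with the following properties.\\
1) Exactly $N-g$ of the monodromy integrals are independent at each point of $\cU_a$.\\
2) Each level set in $\cU_a$ is a finite union of $g$-dimensional tori. Their tangent spaces are spanned by the fields of Theorem \ref{basic}, which give them a flat structure.\\
3) If $\cT_\ell$ is defined at one point of such a level set, then it is defined on all of it, and a power of $\cT_\ell$ acts on each torus as a translation. A finite index subgroup of the group generated by the recuttings also acts on each torus by translations.
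\end{theorem}

For $n=2,3,4$, the tori have dimensions $\lceil k/2\rceil-2$, $k-3$ and $\lceil 3k/2\rceil-6$. The theorem implies a porism: if one point of a torus is periodic under $\cT_\ell$, then all its points are.

At a generic polygon, the kernel of $\omega$ has dimension $\kappa$, so for $\kappa=1$ the form does not directly define a Poisson bracket. Nevertheless, integrability holds in the classical Poisson sense in all cases. Let $\cM$ be the moduli space of all non-degenerate $k$-gons with no side of length $\ell$. Its dimension is $N+k$. We speak of an {\it even simplex} when $k=n+1$ is even.

\begin{theorem} \label{poisson}
For every $\ell$, there is a Poisson structure of constant rank $2r$ on an open subset of $\cM$ that meets every $\cM_a\subset\cM$ in a dense set, with the following properties.\\
1) The maps $\cT_\ell$ and $R_i$ take symplectic leaves symplectically to symplectic leaves.\\
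2) The side lengths and the monodromy integrals are in involution. For even simplices, the circumradius is one more integral in involution with them.\\
3) At a generic point of each $\cM_a$, exactly $\dim\cM-r$ of these functions are independent.\\
Here $r=g-1$ for even simplices, and $r=g$ in all other cases.
\end{theorem}

The side lengths are Casimir functions if $\kappa=0$, and also for even simplices. In the remaining cases they vary along the leaves, and our Poisson structure depends on $\ell$.

The closest earlier result is due to Izosimov \cite{Iz} and concerns recutting in the plane. He proved Arnold--Liouville integrability for polygons that are closed up to an isometry. For closed polygons he proved integrability in the non-Hamiltonian sense, with tori of dimension $\lceil k/2\rceil-2$. For $n=2$, our theorems add an invariant Poisson structure on closed polygons and cover all side lengths, for example equal ones. In the plane, both maps are also related to cross-ratio dynamics, see \cite{ATM,AGR,AFIT}. Lax representations are known for the bicycle transformation in $\R^3$ \cite{Ho,PSW} and for recutting in $\R^n$ \cite{Ad2}, and a related Yang--Baxter map on spheres appears in \cite{MPW}. We do not know of an earlier proof that the integrals form a complete set for $n\ge3$.

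The form (\ref{omega}) is a discrete version of the invariant form $\int u'\cdot v$ found by Tabachnikov for smooth curves \cite{Ta}. It also occurs in \cite{ACT}, for a different map of plane polygons. Theorems \ref{poisson} and \ref{basic} prove the polygonal analogs of Conjectures 1 and 2 of \cite{Ta}, as far as this form is concerned. We make no claims about smooth curves.

Theorem \ref{basic} is proved in Section \ref{props}. The key step is in Section \ref{iso}, where we show that the level sets of the integrals are isotropic. This replaces a direct verification of independence. The argument borrows two ideas: a 2-form made of eigenvectors of the monodromy, as in Krichever and Phong \cite{KP}, and a reduction to triangular matrices, as in Ginzburg's work on the global nilpotent cone \cite{Gi}. Section \ref{gen} deals with generic polygons. Theorem \ref{tori} is proved in Section \ref{int}, and Theorem \ref{poisson} in Sections \ref{pois} and \ref{simplex}.

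\section{Proofs of basic properties} \label{props}

We write $u\wedge v=uv^T-vu^T$. For a skew-symmetric matrix $B$ and a vector $x$, set
$$
(B,x)=\begin{pmatrix} B&x\\ x^T&0\end{pmatrix}\in so(n,1),\qquad \hat x=(0,x).
$$
We identify $B$ with $(B,0)$. One has
\begin{gather*}
[(B,x),(C,y)]=([B,C]+x\wedge y,\ By-Cx),\\
\hat e\,(B,x)\,\hat e=(e\cdot x)\,\hat e,\qquad \tr(\hat e\,(B,x))=2\,e\cdot x.
\end{gather*}
Define
\begin{equation} \label{lax}
L(e,t)=(1+t\hat e)^{-1}(1-t\hat e)=1+\frac{2t^2\hat e^2-2t\hat e}{1-t^2|e|^2},\qquad L_i=L(e_i,t).
\end{equation}
This matrix has determinant 1 and preserves the Lorentz form. For $t=1/\ell$, it is the matrix found in the proof of \cite[Theorem 1]{TT}: it takes the null vector $(W_i-V_i,\ell)$ to a multiple of $(W_{i+1}-V_{i+1},\ell)$. The monodromy based at $V_i$ is $M_i(t)=L_{i+k-1}\cdots L_i$, and we put $M=M_1$. Hyperbolicity means that $M(1/\ell)$ has an eigenvalue of absolute value greater than 1.

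We use the Butterfly Lemma \cite[Lemma 2.1]{TT}: the monodromy around a Darboux butterfly is trivial for all values of the parameter. The corresponding product of matrices (\ref{lax}) is therefore $\pm1$, and setting $t=0$ shows that it is $1$. Hence, if $W=\cT_\ell(V)$, then $L(W_i-V_i,t)$ conjugates the monodromy at $V_i$ to that at $W_i$. Likewise, $R_i$ does not change $M_j$ for $j\ne i$.

The monodromy integrals are the functions $H_{f,t}=f(M(t))$. Here $t\ne0,\pm1/a_i$ is real, and $f$ is one of the functions $\tr M^j$, $1\le j\le n+1$, or, for odd $n$, the Pfaffian of the skew-symmetric matrix ${\rm diag}(1,\dots,1,-1)(M-M^{-1})$. On $\cP_a$, these are polynomials of bounded degree in the sides. We let $\bH$ be the map given by a basis of their linear span.

For a butterfly $P_1P_2P_3P_4$, one has
\begin{equation} \label{inv}
P_4-P_2=-\frac{c\,p}{|p|^2},\qquad p=P_3-P_1,\quad c=|P_1P_2|^2-|P_2P_3|^2.
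\end{equation}
Thus the step $W_i\mapsto W_{i+1}$ is conformal with coefficient $|V_iW_{i+1}|/|W_iV_{i+1}|$. Exchanging $V$ and $W$ inverts this coefficient. It follows that $\cT_\ell$ is invertible, and its inverse is given by the repelling fixed point. The monodromy matrix acts trivially on the vectors orthogonal to all sides, so $\cT_\ell^{\pm1}$ preserve the affine span of a polygon.

\begin{lemma} \label{expan}
One has $M(t)=1-2t^2A+O(t^3)$.
\end{lemma}

\proof Since $L_i=\exp(-2t\hat e_i+O(t^3))$, the Campbell--Hausdorff formula gives
$$
\exp(2t\hat V_{i+1})\,L_i\,\exp(-2t\hat V_i)=1-2t^2\,V_i\wedge V_{i+1}+O(t^3).
$$
Multiply over a period.
\proofend

In particular, $\bH$ determines the spectrum of $A$. So the level set of $\bH$ through a non-degenerate polygon consists of non-degenerate polygons, and it is compact.

We have $\omega=d\theta$, where $\theta=\frac12\sum(V_i\cdot dV_{i+1}-V_{i+1}\cdot dV_i)$. This 1-form descends to polygons modulo translations.

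\begin{lemma} \label{theta}
On the space of butterflies, $\theta=c\,d\log|p|-\frac12dc$.
\end{lemma}

\proof With $q=P_4-P_2$, one has $\theta=\frac12(p\cdot dq-q\cdot dp)=\frac12d(p\cdot q)-q\cdot dp$. Substitute (\ref{inv}).
\proofend

Next we construct the vector fields. For $Y=(B,x)$, $Y'=(B',x')$ and $L=L(e,t)$, one has
\begin{equation} \label{key}
\begin{split}
&(1+t\hat e)(Y'L-LY)(1+t\hat e)=Y'-Y+t[\hat e,Y+Y']-t^2\hat e(Y'-Y)\hat e\\
&\ =\big(B'-B-t(x+x')\wedge e,\ \ x'-x-t(B+B')e-t^2((x'-x)\cdot e)\,e\big).
\end{split}
\end{equation}
If this vanishes, then the dot product of the second component with $e$ gives $(x'-x)\cdot e=0$. Hence $Y'=LYL^{-1}$ if and only if
\begin{equation} \label{par}
B'-B=t\,(x+x')\wedge e,\qquad x'-x=t\,(B+B')e.
\end{equation}

Define $\nabla f(M)\in so(n,1)$ by $\tr(\nabla f(M)Z)=\frac{d}{d\eps}\big|_0f(e^{\eps Z}M)$, and let
$$
Y_i=(B_i,x_i)=\nabla f(M_i(t)).
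$$
Then $Y_{i+1}=L_iY_iL_i^{-1}$, so (\ref{par}) holds along each side. Therefore the velocities $x_i$ preserve the side lengths and define a vector field $x$ on $\cP_a$. We set $X_{f,t}=-2tx$.

\begin{lemma} \label{ham}
One has $\omega(X_{f,t},\cdot)=dH_{f,t}$.
\end{lemma}

\proof Consider a variation with $\delta e_i\cdot e_i=0$. Then
$$
\delta H_{f,t}=\sum\tr(Y_{i+1}\,\delta L_i\,L_i^{-1})=-2t\sum\tr(\delta\hat e_i\,\Gamma_i),
$$
where
$$
\Gamma_i=(1-t\hat e_i)^{-1}Y_{i+1}(1+t\hat e_i)^{-1}=(1+t\hat e_i)^{-1}Y_i(1-t\hat e_i)^{-1}.
$$
One has $Y_i+Y_{i+1}=2\Gamma_i-2t^2\hat e_i\Gamma_i\hat e_i$ and $\hat e_i\,\delta\hat e_i\,\hat e_i=0$. Hence $\tr(\delta\hat e_i\Gamma_i)=(x_i+x_{i+1})\cdot\delta e_i$, and it remains to compare with (\ref{omega}).
\proofend

\noindent{\bf Proof of Theorem \ref{basic}.} If $W=\cT_\ell(V)$, then $\theta(V)-\theta(W)$ is the sum of the values of $\theta$ on the butterflies $W_iV_iV_{i+1}W_{i+1}$, since the segments $V_iW_i$ cancel. On $\cP_a$, the quantities $c$ are constant, so this sum is closed by Lemma \ref{theta}. The same argument, with a single butterfly, applies to $R_i$. Thus $\omega$ is invariant.

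Let $\lambda\ne\pm t$ be another value of the parameter, and put
$$
U_i=\frac{2\lambda t}{\lambda^2-t^2}\,(\lambda B_i,\ t x_i).
$$
Apply (\ref{key}), with $\lambda$ in place of $t$, to $U_i$ and $U_{i+1}$. By (\ref{par}), the result is $-2\lambda(\hat x_{i+1}-\hat x_i)$. This says that the derivative of $L_i(\lambda)$ along $x$ is $U_{i+1}L_i(\lambda)-L_i(\lambda)U_i$. Hence the derivative of $M_i(\lambda)$ is $[U_i,M_i(\lambda)]$, and all monodromy integrals are preserved.

Let $(C_i,y_i)=\nabla f'(M_i(\lambda))$ define a second field $y$. By equivariance, the derivative of $(C_i,y_i)$ along $x$ is $[U_i,(C_i,y_i)]$. So the derivative of $y_i$ is
$$
\frac{2\lambda t}{\lambda^2-t^2}\,(\lambda B_iy_i-tC_ix_i).
$$
This does not change when $(t,B,x)$ and $(\lambda,C,y)$ are exchanged. Hence $[x,y]=0$. Here and below, the excluded parameter values are covered by continuity.

It remains to prove the invariance of the fields. Let $W=\cT_\ell(V)$, and form the matrices $\nabla f$ at the vertices of both polygons. By the Butterfly Lemma, (\ref{par}) holds along all four sides of each butterfly $W_iV_iV_{i+1}W_{i+1}$. So the velocities $x$ preserve its side lengths to first order. They also preserve its area bivector $(P_3-P_1)\wedge(P_4-P_2)$: the variation of this bivector is the sum of the terms $(x+x')\wedge e$ over the four sides, which is zero by (\ref{par}).

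These conditions determine the velocity of $P_4$ from the other three. Indeed, the difference of two solutions is parallel to $P_3-P_1$ and orthogonal to $P_4-P_1$ and $P_4-P_3$, so it is zero. A deformation through butterflies satisfies the same conditions. Thus $x(W)$ is a periodic solution of the linearized bicycle recurrence driven by $x(V)$. Such a solution is unique, because the differential of the monodromy at the fixed point is a strict contraction. Hence $d\cT_\ell(x(V))=x(W)$. The same argument for the butterfly $V_{i-1}V_iV_{i+1}V_i'$ proves invariance under $R_i$.
\proofend

\section{Level sets are isotropic} \label{iso}

\begin{proposition} \label{isotr}
Let $\Sigma\subset\cP_a$ be an analytic submanifold of non-degenerate polygons on which $\bH$ and $A$ are constant. Then $\omega$ vanishes on $\Sigma$.
\end{proposition}

We shall construct a 2-form $\Omega$ on $\Sigma$ that depends rationally on $t$, show that it has no poles on the Riemann sphere, and find $\omega$ among its Taylor coefficients.

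We may assume that $\Sigma$ is a coordinate ball. Let $\F$ be the field of fractions of the ring of complex-valued analytic functions on $\Sigma$. We use matrices and forms with coefficients in $\F((s))$. The differential $d$ is taken along $\Sigma$ and acts on series coefficientwise. We say {\it pole-free} when all coefficients lie in $\cO=\F[[s]]$. For matrix-valued 1-forms, put $\la\alpha,\beta\ra=\tr(\alpha\wedge\beta)$. This pairing is skew-symmetric, and it is invariant under simultaneous conjugation and under simultaneous transposition.

The characteristic polynomial of $M(t)$ has coefficients in $\C(t)$ and is the same at all points of $\Sigma$. For imaginary $t$, the matrices $L_i$ are unitary. Hence the square-free part of this polynomial annihilates $M(t)$ identically.

Given $t_0\in\C\cup\{\infty\}$, substitute $t=t_0+s^p$, or $t=s^{-p}$ if $t_0=\infty$, with $p$ chosen so that the eigenvalues lie in $\C((s))$. Then $M$ is diagonalizable over $\F((s))$. So there are invertible matrices $\Psi_i$ with
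$$
\Psi_{i+1}=L_i\Psi_i,\qquad \Psi_{i+k}=\Psi_iD,
$$
where $D$ is diagonal and $dD=0$. Set
$$
z_i=\Psi_i^{-1}d\Psi_i,\qquad \Omega=\sum_{i=1}^k\la z_i,z_{i+1}\ra.
$$

\begin{lemma} \label{rat}
The series $\Omega$ is the expansion at $t_0$ of a finite linear combination of 2-forms on $\Sigma$ with coefficients in $\C(t)$. This combination depends neither on $t_0$ nor on the choice of $\Psi_i$.
\end{lemma}

\proof The forms $Z_i=d\Psi_i\Psi_i^{-1}$ are a $k$-periodic solution of $dL_i=Z_{i+1}L_i-L_iZ_i$, and $\Omega=\sum\la L_iZ_iL_i^{-1},Z_{i+1}\ra$. Any other periodic solution is $Z_i+Y_i$ with $Y_{i+1}=L_iY_iL_i^{-1}$. It gives the same sum, since the change is $\sum(\la Y_i,Z_i\ra+\la Z_i,Y_i\ra+\la Y_i,Y_i\ra)=0$.

Periodic solutions correspond to solutions of $dM=[Z_1,M]$. The operator ${\rm ad}_M$ is diagonalizable, and its characteristic polynomial has coefficients in $\C(t)$. So its inverse on its image is a polynomial in ${\rm ad}_M$ with coefficients in $\C(t)$. Applying this polynomial to $-dM$ gives a solution that yields the required expression.
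\proofend

The matrices $\Psi_i$ may degenerate at $t_0$. The next lemma repairs this for two neighboring matrices at a time.

\begin{lemma} \label{step}
Let $\Psi,\Phi$ be invertible over $\F((s))$, and let $\Gamma=\Phi\Psi^{-1}$. Assume that either $\Gamma$ and $\Gamma^{-1}$ are pole-free, or $t_0$ is finite and $\Gamma=1\pm t\hat e_i$. Put $z=\Psi^{-1}d\Psi$ and $u=\Phi^{-1}d\Phi$. Then there is an upper triangular matrix of 1-forms $\beta$, with pole-free diagonal, such that
$$
P=\Psi(z+\beta)\Psi^{-1},\qquad P'=\Phi(u+\beta)\Phi^{-1},\qquad \la z+\beta,u+\beta\ra
$$
are pole-free.
\end{lemma}

\proof The eigenvalues of $\hat e_i$ are $\pm a_i$, both simple, and $0$. So in either case $\Gamma$ is pole-free and has corank at most one at $s=0$. Therefore the lattice $\Lambda=\Psi^{-1}\cO^{n+1}$ lies in $\Lambda'=\Phi^{-1}\cO^{n+1}$ and is the kernel of a surjection $\varphi:\Lambda'\to\cO/s^j\cO$, for some $j\ge0$.

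Since $\cO$ is a discrete valuation ring, $\Lambda'$ has a basis formed by the columns of an upper triangular matrix $b$. Multiply the columns by units of $\cO$ so that $\varphi$ takes each of them to a power of $s$ or to $0$. In this basis, $\varphi$ is defined over $\C[[s]]$. Hence $\Lambda=bC\cO^{n+1}$, where $C$ has entries in $\C[[s]]$. Thus $\Phi b$ and $\Psi bC$ belong to $GL_{n+1}(\cO)$, and $dC=0$.

Put $\beta=db\,b^{-1}$. Its diagonal entries are logarithmic differentials of non-zero Laurent series, so they are pole-free. So are $P'=d(\Phi b)(\Phi b)^{-1}$ and $P=d(\Psi bC)(\Psi bC)^{-1}$.

We have $\la z+\beta,u+\beta\ra=\la\Gamma P\Gamma^{-1},P'\ra$, which settles the first case. In the second case, let $\xi=(de_i\wedge e_i)/a_i^2$, a 1-form with values in $so(n)$. Since $\xi e_i=de_i$, we have $d\Gamma=\xi\Gamma-\Gamma\xi$. Also $d\Gamma=P'\Gamma-\Gamma P$, and therefore $P'-\xi=\Gamma(P-\xi)\Gamma^{-1}$. It follows that
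$$
\la\Gamma P\Gamma^{-1},P'\ra=\la\Gamma\xi\Gamma^{-1},\xi\ra+\la\xi,P-\xi\ra+\la P'-\xi,\xi\ra.
$$
The last two terms are pole-free. The first one vanishes: $\Gamma$ is symmetric and $\xi$ is skew-symmetric, so transposition turns it into $\la\Gamma^{-1}\xi\Gamma,\xi\ra=\la\xi,\Gamma\xi\Gamma^{-1}\ra$, its own negative.
\proofend

\begin{lemma} \label{const}
The form $\Omega$ does not depend on $t$.
\end{lemma}

\proof By Lemma \ref{rat}, it suffices to show that $\Omega$ is pole-free at every $t_0$. If $t_0=\infty$, then $L_i^{\pm1}$ are pole-free, and Lemma \ref{step} applies to each pair $\Psi_i,\Psi_{i+1}$.

If $t_0$ is finite, we insert between $\Psi_i$ and $\Psi_{i+1}$ the matrix
$$
\Phi_i=\Gamma_-\Psi_i=\Gamma_+\Psi_{i+1},\qquad \Gamma_\pm=1\pm t\hat e_i.
$$
Lemma \ref{step} applies to every two neighbors in the refined sequence, taken in a suitable order. The refinement does not change the sum that defines $\Omega$. Indeed, with $u_i=\Phi_i^{-1}d\Phi_i$,
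$$
\la z_i,z_{i+1}\ra-\la z_i,u_i\ra-\la u_i,z_{i+1}\ra=\la u_i-z_i,u_i-z_{i+1}\ra=-t^2\la d\hat e_i\,\Gamma_-^{-1},d\hat e_i\,\Gamma_+^{-1}\ra.
$$
All matrices in the last expression are symmetric. Transposition again changes its sign, so it is zero.

In both cases, $\Omega=\sum\la z_j,z_{j+1}\ra$, summed over a period of the original or the refined sequence, and a shift by a period conjugates $z_j$ by $D$. Choose $\beta_j$ by Lemma \ref{step} for each pair $j,j+1$ in one period. Extend this choice to all $j$ by conjugation by $D$, which preserves the stated properties. Expanding and shifting the index, we get
$$
\Omega=\sum\la z_j+\beta_j,z_{j+1}+\beta_j\ra-\sum\la z_j+\beta_{j-1},z_j+\beta_j\ra+\sum\la\beta_{j-1},\beta_j\ra.
$$
The first sum is pole-free by Lemma \ref{step}. In each term of the second sum, conjugation by the $j$th matrix of the sequence makes both arguments pole-free. The third sum involves only the diagonal entries of the $\beta_j$, so it is pole-free too.
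\proofend

\noindent{\bf Proof of Proposition \ref{isotr}.} We compute $\Omega$ at $t_0=0$, with $s=t$. By Lemma \ref{expan}, $(1-M)/2t^2=A+O(t)$, where $A$ acts on $\C^{n+1}$ and is constant on $\Sigma$. By Hensel's lemma, an eigenvector of $A$ with a simple eigenvalue extends to an eigenvector of $M$ over $\F[[t]]$.

For even $n$, all $n+1$ eigenvalues are simple. For odd $n$, the eigenvalue $0$ is double. In this case, the Lorentz orthogonal complement to the other $n-1$ eigenvectors is an invariant plane that reduces to $\ker A$ modulo $t$. The two null lines of $\ker A$ extend to null lines of this plane over $\F[[t]]$. Each of them is invariant, because $M$ is an isometry and $M\equiv1$ modulo $t$.

Thus we may take $\Psi_1=(1+tS_1+O(t^2))S$, where $S$ is a constant invertible matrix. Then $\Psi_i=(1+t(S_1+2\hat V_1-2\hat V_i)+O(t^2))S$. With $\gamma=d(S_1+2\hat V_1)$, this gives
$$
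\Omega=t^2\sum\la\gamma-2d\hat V_i,\gamma-2d\hat V_{i+1}\ra+O(t^3)=8t^2\omega+O(t^3).
$$
By Lemma \ref{const}, $\omega=0$ on $\Sigma$.
\proofend

\section{Generic polygons} \label{gen}

Let $K\subset T_V\cP_a$ be the kernel of $\omega$. Let $\sigma_i$ be the reflection in the hyperplane orthogonal to $e_i$, and let $Q=(-\sigma_k)\cdots(-\sigma_1)$.

\begin{lemma} \label{ker}
Each element of $K$ is represented by a unique $k$-periodic sequence $y_i$ such that, for some numbers $\mu_i$,
\begin{equation} \label{kereq}
y_i+y_{i+1}=\mu_ie_i,\qquad (y_{i+1}-y_i)\cdot e_i=0,
\end{equation}
that is, $y_{i+1}=-\sigma_iy_i$. Every such sequence lies in $K$, so $K$ is isomorphic to the space of fixed vectors of $Q$.
\end{lemma}

\proof By (\ref{omega}), a tangent vector $y$ lies in $K$ if and only if $\sum(y_i+y_{i+1})\cdot\delta e_i=0$ whenever $\delta e_i\cdot e_i=0$ and $\sum\delta e_i=0$. This means that $y_i+y_{i+1}=\mu_ie_i+v$ for a constant vector $v$. Adding an infinitesimal translation removes $v$. This translation is unique, since the sides are not all parallel.
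\proofend

For even $k$, we need another description. Let $\cN(V)=\{\nu\in\R^k:\sum\nu_ie_i=0\}$. This space contains $\one=(1,\dots,1)$. Let $G$ be the skew-symmetric form on $\R^k$ with the matrix $G_{ij}={\rm sign}(i-j)\,e_i\cdot e_j$.

\begin{lemma} \label{rel}
If $k$ is even and $V$ spans $\R^n$, then the formula $\nu_i=(-1)^i\mu_i$ identifies $K$ with the kernel of the restriction of $G$ to $\cN(V)$.
\end{lemma}

\proof For $u_i=(-1)^{i+1}y_i$, equations (\ref{kereq}) become $u_{i+1}-u_i=\nu_ie_i$ and $(u_i+u_{i+1})\cdot e_i=0$. Periodicity means that $\nu\in\cN(V)$, and then $u_i+u_{i+1}=2u_1+\sum_j{\rm sign}(i-j)\nu_je_j$. So the second equation reads $(G\nu)_i=-2u_1\cdot e_i$. It has a solution $u_1$ if and only if $G\nu$ annihilates $\cN(V)$, and this solution is unique.
\proofend

\begin{lemma} \label{plane}
Every connected component of $\cP_a$ contains a plane polygon $U$. If $k\ge5$, one can choose $U$ with non-zero area. If, in addition, $k$ is even, one can also arrange that $Q\ne1$ in the plane of $U$, and that its even and odd vertices do not lie on two concentric circles.
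\end{lemma}

\proof Let $n\ge3$. Suppose that $V_1,\dots,V_i$ lie in a plane and $V_{i+1}$ does not. Take the line $V_1V_i$, or the line $V_1V_2$ if $V_i=V_1$. Rotate the vertices $V_{i+1},\dots,V_k$ about this line until $V_{i+1}$ reaches the plane. The side lengths do not change, and the polygon stays non-collinear. The first claim follows by induction.

Now we move $U$ within its plane. Modulo isometries, it has $k-3$ degrees of freedom. The unwanted conditions are semi-algebraic, so it suffices to show that none of them holds on an open set. Let $J$ be the rotation through $\pi/2$.

Suppose that the area vanishes on an open set. Its differential is a non-zero multiple of the contraction of $\omega$ with the rotation field, so this field lies in $K$. By Lemma \ref{ker}, for some point $O$, the vectors $J(U_i-O)$ all have the same length. So $U$ is inscribed. But inscribed polygons with given sides depend on at most one parameter, the radius, while $k-3\ge2$.

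For even $k$, the map $Q$ is the rotation through $2\sum(-1)^i\alpha_i$, where $\alpha_i$ is the direction of $e_i$. If this angle is constant on an open set, then Lagrange multipliers give a vector $v$ with $v\cdot Je_i=(-1)^i$ for all $i$. Given $v$, there are at most two choices for each $e_i$. Again we have at most one parameter, the length of $v$.

Finally, if the even and odd vertices lie on concentric circles and the area is not zero, then both radii are positive. They determine $U$ up to isometries and finitely many choices. This gives at most two parameters, while $k-3\ge3$.
\proofend

We lift $U$ out of its plane as follows. The side length map is a submersion at non-collinear polygons. So, given $h_1,\dots,h_k\in\R^{n-2}$, there are plane polygons $U(\eps)=U+O(\eps^2)$ with squared side lengths $a_i^2-\eps^2|h_{i+1}-h_i|^2$. The polygon $V(\eps)=(U(\eps),\eps h)$ lies in the same component of $\cP_a$ as $U$.

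\begin{lemma} \label{lift}
Let $\cN_0\subset\cN(U)$ be a subspace of dimension $k-n$ that contains $\one$. One can choose $h$ so that $V(\eps)$ spans $\R^n$ for small $\eps\ne0$, and $\cN(V(\eps))\to\cN_0$ as $\eps\to0$.
\end{lemma}

\proof The subspace $\cN_0$ is cut out of $\cN(U)$ by $n-2$ independent linear equations. The coefficients of each equation sum to zero, so the system can be written as $\sum\nu_i(h_{i+1}-h_i)=0$. The space $\cN(V(\eps))$ is cut out of $\cN(U(\eps))$ by the same system.
\proofend

\begin{proposition} \label{generic}
On an open dense subset of $\cP_a$, the polygon is non-degenerate and $\dim K=\kappa$.
\end{proposition}

\proof Since $\dim K\equiv\dim\cP_a\equiv\kappa$ modulo 2, the second property means that $\dim K\le1$. Each property fails on an analytic subset, so it suffices to find one example of each in every connected component.

Triangles have both properties. If $(n,k)=(3,4)$, Lemma \ref{lift} gives a polygon spanning $\R^3$. For it, $A=(V_3-V_1)\wedge(V_4-V_2)\ne0$, and $\dim K=1$ by Lemma \ref{rel}. Now let $k\ge5$, and take $U$ from Lemma \ref{plane}.

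The entries of $A$ are the values of the skew-symmetric form $\sum(u_iv_{i+1}-u_{i+1}v_i)$ on the coordinate sequences of the polygon. This form on $\R^k$ has rank $2\lfloor(k-1)/2\rfloor\ge2m$, and it is non-degenerate on the span of the two coordinate sequences of $U$. Choose the $n-2$ coordinate sequences of $h$ skew-orthogonal to this span and such that their matrix $A'$ of pairings has simple spectrum. Then
$$
A(V(\eps))=\begin{pmatrix}A(U)+O(\eps^2)&O(\eps^3)\\ O(\eps^3)&\eps^2A'\end{pmatrix}
$$
has simple spectrum for small $\eps\ne0$.

If $k$ is odd, then $Q$ for the polygon $U$ is a reflection in the plane of $U$ and equals $-1$ on the orthogonal complement. So $\dim K=1$ at $U$.

If $k$ is even, then $G$ is symplectic on $\cN(U)$, by Lemmas \ref{ker} and \ref{rel} applied in the plane. Choose a subspace $\cN_0\ni\one$ of dimension $k-n$ on which $G$ has at most a one-dimensional kernel. By Lemmas \ref{lift} and \ref{rel}, $\dim K\le1$ at $V(\eps)$.
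\proofend

\section{Integrals and invariant tori} \label{int}

Let $V$ be non-degenerate. In $T_V\cP_a$, let $\cH$ be the span of the vectors $X_{f,t}$, and let $\cR$ be the space of infinitesimal rotations $\xi V$, $\xi\in so(n)$. A direct computation gives $2\omega(\xi V,\cdot)=\tr(\xi\,dA)$. Together with Lemma \ref{ham}, this identifies the skew-orthogonal complements:
\begin{equation} \label{perp}
\cH^\omega=\ker d\bH,\qquad \cR^\omega=\ker dA.
\end{equation}

\begin{lemma} \label{KinH}
If $\dim K=1$, then $K\subset\cH$.
\end{lemma}

\proof First we show that, for all but finitely many $t$, the gradients $\nabla f(M(t))$ span the centralizer of $M(t)$ in $so(n,1)$. They always lie in it, and everything is rational in $t$, so it suffices to consider small $t\ne0$.

By Lemma \ref{expan}, the space $\R^{n,1}$ is then an orthogonal sum of $m$ invariant planes, on which $M$ is a rotation through distinct angles of order $t^2$, and one more invariant line or plane, on which the eigenvalues are $1+o(t^2)$. The centralizer is spanned by the infinitesimal isometries of the planes. The gradients of the traces are multiples of $M^j-M^{-j}$. Their span contains $(M-M^{-1})\,p(M+M^{-1})$ for every polynomial $p$ of degree at most $n$, and hence contains the generators of the first $m$ planes.

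For odd $n$, the Pfaffian is a non-zero multiple of $\prod(\zeta-\zeta^{-1})$, where the product is over the planes and $\zeta^{\pm1}$ are the eigenvalues on each. Its derivative along the generator of the last plane is not zero. This proves the claim.

Now let $y$ span $K$ and satisfy (\ref{kereq}). By (\ref{lax}), $L_i(\infty)=\sigma_i\oplus(-1)$, so $M(\infty)=(-1)^k(Q\oplus1)$. The eigenvalue $(-1)^k$ of this matrix is double, and its eigenplane is spanned by $(y_1,0)$ and $(0,1)$. For large $t$, the matrix $M(t)$ has a nearby invariant plane, on which its determinant is 1. The generator $Y_1(t)$ of the boosts in this plane commutes with $M(t)$, and we can normalize it to tend to $\hat y_1$. Then the matrices $Y_{i+1}(t)=L_iY_i(t)L_i^{-1}$ tend to $\hat y_{i+1}$. By the claim, their vector parts form an element of $\cH$ for all large $t$. Hence $y\in\cH$.
\proofend

\begin{lemma} \label{count}
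If the rank of $d\bH$ is constant near $V$, then
$$
\ker d\bH=\cH+\cR+K,\qquad \dim(\ker d\bH/\cR)=\frac{N-m+\dim K}{2}.
$$
\end{lemma}

\proof Let $S=\ker d\bH$ and $T=S\cap\ker dA$. By (\ref{perp}), $T=(\cH+\cR)^\omega$, so $T^\omega=\cH+\cR+K$. Each of these three summands lies in $S$. Thus $T^\omega\subset S$.

Near the orbit of $V$, the level set of $\bH$ is an $SO(n)$-invariant submanifold. The spectrum of $A$ is constant on it, so $A$ maps it equivariantly, and hence submersively, onto an adjoint orbit. It follows that $S=T+\cR$ and that $T$ is the tangent space of a submanifold as in Proposition \ref{isotr}. By that proposition, $T\subset T^\omega$. Therefore $S=T+\cR\subset T^\omega$, and $S=T^\omega$.

Let $\delta=\dim(S/\cR)$. The space $T\cap\cR$ corresponds to the centralizer of $A$ in $so(n)$, which has dimension $m$. So $\dim T=\delta+m$. Since $K\subset T$, we have $\dim T+\dim T^\omega=\dim\cP_a+\dim K$. This is the equality $2\delta+m=N+\dim K$.
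\proofend

\noindent{\bf Proof of Theorem \ref{tori}.} The rank of $d\bH$ is locally constant on an open dense set. By Lemma \ref{count} and Proposition \ref{generic}, it equals $N-g$ on a dense set, and hence it is at most $N-g$ everywhere. Near a non-degenerate polygon at which it equals $N-g$, it is constant. At such a polygon, Lemma \ref{count} gives $\dim K=\kappa$, and then Lemma \ref{KinH} gives
\begin{equation} \label{span}
\ker d\bH=\cH+\cR.
\end{equation}

Let $Z$ be the set of non-degenerate polygons at which the rank is smaller than $N-g$. By the semi-algebraic Sard theorem, $\dim\bH(Z)<N-g$. Therefore the semi-algebraic set $\bH^{-1}(\bH(Z))$ has empty interior and measure zero. It is closed in the set of non-degenerate polygons, because the space of all polygons with given sides is compact modulo translations, and non-degeneracy is determined by $\bH$. Let $\cU_a$ be the image of its complement in $\cM_a$. Then statement 1 holds.

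A level set in $\cU_a$ is a compact manifold of dimension $g$. The fields $X_{f,t}$ descend to $\cM_a$ and span a finite-dimensional abelian Lie algebra. By (\ref{span}), they span every tangent space of the level set. So each component of the level set is a compact orbit of a vector group, that is, a flat torus.

Hyperbolicity depends only on the characteristic polynomial of $M(1/\ell)$, so it holds on a whole level set or nowhere on it. In the first case, $\cT_\ell$ is a diffeomorphism of the level set, and it permutes the finitely many tori. By Theorem \ref{basic}, it commutes with the vector group. Thus any power of $\cT_\ell$ that preserves a torus is a translation of it.

The recuttings are diffeomorphisms between the manifolds $\cM_{a'}$, where $a'$ runs over the permutations of $a$. They preserve the functions $H_{f,t}$ and the fields $X_{f,t}$. So they permute the finitely many tori with given values of these functions, and the subgroup that preserves each of these tori acts by translations.
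\proofend

\section{The Poisson structure} \label{pois}

In this section and the next one, the side lengths are allowed to vary. We work in the space of non-collinear $k$-gons with all $a_i\ne\ell$, modulo translations.

In each case, we foliate an open subset of this space by $SO(n)$-invariant symplectic manifolds, which $\cT_\ell$ and $R_i$ permute symplectically. This defines an invariant Poisson structure, and it descends to $\cM$. The moment map of $SO(n)$ on a leaf will be a non-zero multiple of $A$, whose adjoint orbit has codimension $m$. So, if the leaves have dimension $\dim\cP_a+\epsilon$, the Poisson structure on $\cM$ has rank
\begin{equation} \label{rank}
N+\epsilon-m.
\end{equation}
By Theorem \ref{tori}, at least $k+N-g=\dim\cM-g$ of the side lengths and monodromy integrals are generically independent. A structure of rank $2r$ admits at most $\dim\cM-r$ independent functions in involution.
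\medskip

\noindent{\bf Proof of Theorem \ref{poisson} for $\kappa=0$.} The leaves are the subsets of the manifolds $\cP_a$ on which $K=0$, with the form $\omega$. They are dense by Proposition \ref{generic}. The rank (\ref{rank}) equals $2g$, and the remaining claims follow from Theorem \ref{basic}.
\proofend

For $\kappa=1$, we enlarge the leaves by one dimension. Let $c_i=\ell^2-a_i^2$ and $w=(\sum c_i^2)^{1/2}$. Consider the submanifolds on which all the ratios $c_i/w$ are constant, and give them the form
$$
\omega^+=d(\theta/w).
$$
On each $\cP_a$, this form restricts to $\omega/w$. For $y\in K$ satisfying (\ref{kereq}), put $\mu(y)=\sum\mu_i$.

\begin{lemma} \label{plus}
The maps $\cT_\ell$ and $R_i$ preserve $\omega^+$. For $\kappa=1$, this form is non-degenerate exactly at the polygons where $K$ is spanned by one vector $y$ with $\mu(y)\ne0$.
\end{lemma}

\proof Both maps preserve $w$. For the butterflies that define them, the quantity $c$ in Lemma \ref{theta} equals $c_i$ or $c_i-c_{i-1}$, so $c/w$ is constant on a submanifold. Hence $\theta/w$ changes by a sum of closed forms $(c/w)\,d(\log|p|-\frac12\log w)$.

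Let $v$ be a tangent vector of the submanifold with $dw(v)=w$. The derivative of $a_i^2$ along $v$ is $-c_i$. By (\ref{omega}) and (\ref{kereq}), $\omega(y,v)=-\frac12\sum\mu_ic_i$ and $\theta(y)=-\frac12\sum\mu_ia_i^2$. Therefore
$$
\omega^+(y,v)=\frac{\omega(y,v)+\theta(y)}{w}=-\frac{\ell^2}{2w}\,\mu(y),
$$
which implies the second claim.
\proofend

\begin{lemma} \label{mu}
If $\kappa=1$ and we are not in the case of even simplices, then $\omega^+$ is non-degenerate on a dense subset of every $\cP_a$.
\end{lemma}

\proof By analyticity, we need one example in each connected component.

Let $k$ be odd. At a plane polygon, $K$ is spanned by one vector, which lies in the plane. For a plane vector $e=(e',e'')$, put
$$
\check e=\begin{pmatrix}e'&-e''\\-e''&-e'\end{pmatrix}.
$$
By \cite[Section 4]{TT}, the plane monodromy with parameter $\lambda$ is represented by the product of the matrices $\lambda+\check e_i$. This product has determinant $\prod(\lambda^2-a_i^2)$ and trace
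$$
2(\lambda^k+\tau_2\lambda^{k-2}+\dots+\tau_{k-1}\lambda),\qquad \tau_2=-\frac12\sum a_i^2.
$$
The product $\check e_{i+k-1}\cdots\check e_i$ has an odd number of factors, so it equals $\check y_i$ for a non-zero vector $y_i$. The relation $\check y_{i+1}=\check e_i\check y_i\check e_i^{-1}$ says that $y_{i+1}=-\sigma_iy_i$. So $y$ spans $K$, and
$$
2\tau_{k-1}=\sum\tr(\check e_i^{-1}\check y_i)=\sum\frac{2\,e_i\cdot y_i}{a_i^2}=\mu(y).
$$
For $k=3$, this is not zero. For $k\ge5$, the plane monodromy integrals are functions of the $(k-3)/2$ coefficients $\tau_4,\dots,\tau_{k-1}$. By Theorem \ref{tori} with $n=2$, exactly $(k-3)/2$ of these integrals are independent. Hence $\tau_{k-1}$ does not vanish on any open set of plane polygons, and Lemma \ref{plane} provides the example.

Let $k$ be even. Then $n$ is odd and $k-n\ge3$. Take $U$ from Lemma \ref{plane}, with $U_1$ at the origin. In the notation of Lemma \ref{rel}, $\mu$ is the functional $\sum(-1)^i\nu_i$. We claim that it does not vanish on the $G$-orthogonal complement of $\one$ in $\cN(U)$. Otherwise $(-1)^i=\alpha(G\one)_i+v\cdot e_i$ for some number $\alpha$ and some vector $v$. Since $(G\one)_i=|U_{i+1}|^2-|U_i|^2$, the function $\alpha|U_i|^2+v\cdot U_i$ would then be 2-periodic in $i$. For $\alpha\ne0$, this puts the even and odd vertices on concentric circles. For $\alpha=0$, it puts them on parallel lines, and the area is zero. Both cases are excluded by the choice of $U$.

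So there is $\nu\in\cN(U)$, $G$-orthogonal to $\one$, with $\mu(\nu)\ne0$. It is not a multiple of $\one$, because $\mu(\one)=0$. In the $G$-orthogonal complement of $\nu$ in $\cN(U)$, choose a complement to $\R\nu$ that contains $\one$. This is a symplectic space of dimension $k-4$. It contains a symplectic subspace $\cN_1\ni\one$ of dimension $k-n-1$. Apply Lemma \ref{lift} to $\cN_0=\R\nu\oplus\cN_1$. For small $\eps$, the kernel of $G$ on $\cN(V(\eps))$ is a line close to $\R\nu$, so $\mu\ne0$ on it.
\proofend

\noindent{\bf Proof of Theorem \ref{poisson} for $\kappa=1$, except for even simplices.} The leaves are the subsets of our submanifolds on which $\omega^+$ is non-degenerate. Lemmas \ref{plus} and \ref{mu} give invariance and density. The rank (\ref{rank}) equals $N+1-m=2g$.

Let $I$ be a side length or a monodromy integral, and let $X$ be its Hamiltonian field on a leaf. Then $\omega^+(X,y)=dI(y)=0$ for $y\in K$. Since $\omega^+(\cdot,y)$ is a non-zero multiple of $dw$, the field $X$ is tangent to $\cP_a$. On $\cP_a$ we have $i_X\omega=w\,dI$, so $X\in\cH+K$. Thus $X$ preserves all side lengths and all monodromy integrals.
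\proofend

\section{Case study: even simplices} \label{simplex}

Let $k=n+1$ be even. A generic polygon is now a simplex; let $O$ be its circumcenter and $\rho$ its circumradius. Since $\cN(V)=\R\one$, the kernel $K$ is a line. It is spanned by
$$
y_i=(-1)^i(V_i-O),
$$
which satisfies (\ref{kereq}) with $\mu_i=(-1)^{i+1}$. Thus $\mu(y)=0$, and $\omega^+$ is degenerate. We shall make the leaves smaller instead, using an additional integral.

\begin{lemma} \label{sphere}
The maps $\cT_\ell$ and $R_i$ preserve the circumscribed sphere.
\end{lemma}

\proof The perpendicular bisector of $V_{i-1}V_{i+1}$ passes through $O$, which proves the claim for $R_i$.

For $t=1/\ell$, the vectors $\psi_i=(V_i-O,-\ell/2)$ satisfy $(1+t\hat e_i)\psi_{i+1}=(1-t\hat e_i)\psi_i$. So $\psi_i$ is fixed by $M_i(t)$. If $W=\cT_\ell(V)$, then $(W_i-V_i,\ell)$ is an eigenvector of $M_i(t)$ whose eigenvalue is not 1. It is therefore Lorentz orthogonal to $\psi_i$:
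$$
(W_i-V_i)\cdot(V_i-O)+\ell^2/2=0.
$$
This means that $|W_i-O|=|V_i-O|$. Finally, both maps take simplices to simplices, since they preserve the affine span.
\proofend

\begin{lemma} \label{trans}
One has $d\rho(y)\ne0$ on a dense subset of $\cP_a$.
\end{lemma}

\proof Simplices are dense by Lemmas \ref{plane} and \ref{lift}. Suppose that the rational function $d(\rho^2)(y)$ vanishes on an open set. Then it vanishes on all simplices in a connected component of $\cP_a$. Take such a simplex over $\cU_a$ and follow the flow of $y$. The trajectory stays in a compact level set of $\bH$, on which $\dim K=1$, and $\rho$ is constant along it.

The trajectory cannot accumulate at a polygon $V^*$ that lies in a hyperplane. Indeed, the circumcenters would then accumulate at a finite point $O^*$. If $v$ is normal to the hyperplane, the sequences $(-1)^i(V^*_i-O^*)$ and $(-1)^iv$ would be independent solutions of (\ref{kereq}), contrary to $\dim K=1$.

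Hence the trajectory is defined for all times. But $y_4-y_2=V_4-V_2$, so this diagonal grows exponentially. This is impossible with fixed side lengths.
\proofend

\noindent{\bf Proof of Theorem \ref{poisson} for even simplices.} On the set where $d\rho(y)\ne0$, take as leaves the level hypersurfaces of $\rho$ in the manifolds $\cP_a$. They are transverse to $K$, so $\omega$ is symplectic on them. Invariance follows from Theorem \ref{basic} and Lemma \ref{sphere}, and density from Lemma \ref{trans}. The rank (\ref{rank}) equals $N-1-m=2(g-1)$.

The side lengths and $\rho$ are Casimir functions. The Hamiltonian field of $H_{f,t}$ on a leaf differs from $X_{f,t}$ by a multiple of $y$, so the monodromy integrals are in involution. They are constant along $y$, and $\rho$ is not. Thus $\rho$ is independent of them, and we have $\dim\cM-(g-1)$ independent integrals, as required.
\proofend

\end{document}
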